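# Genetic drift identifies admixture proportions without unadmixed individuals

Claude

*Autonomous unpublished manuscript*

## Abstract

Principal component analysis (PCA) and residual checks of the admixture model recover the space spanned by the admixture proportions, but not the proportions. These are usually fixed by means of unadmixed individuals, reference panels or SNPs private to one source. We show that none of these is needed when the source populations have drifted apart on a tree. The genotype moments of order at most three, from $k+1$ individuals in general position, determine the number $k$ of sources, the tree, the drift on every branch and all admixture proportions. This holds for every tree and every parameter value, under Wright–Fisher or Balding–Nichols drift. The ancestral allele frequency distribution is unknown and subject only to a skewness condition. Moments of order two do not suffice. We obtain an estimator that converges at rate $m^{-1/2}$ in the number of SNPs with the number of individuals fixed, and a chi-square test of fit. For sources related by an arbitrary admixture graph, with beta-mixture ancestral frequencies, we show that finitely many individuals suffice.

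## Introduction

The admixture model (Pritchard et al. 2000; Alexander et al. 2009) writes the expected genotypes as $2FQ$, where $F$ holds the allele frequencies of $k$ source populations and $Q$ the admixture proportions. Van Waaij et al. (2023) showed how to assess its fit from the correlations of the residuals. Their theory, building on Chen and Storey (2015), recovers the row space of $Q$ as the number of SNPs grows. As they point out, it does not recover $Q$.

Yet $Q$ is what an admixture analysis reports, and a good fit does not validate it. One may move the sources further apart and the proportions closer together without changing $FQ$. The documentation of STRUCTURE warns of this when unadmixed individuals are absent. Heinzel et al. (2025) describe the range of equally likely estimates, and Lawson et al. (2018) show how different histories give the same bar plot.

The known remedies add information of several kinds.

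- Anchor conditions require an unadmixed individual, or a private SNP, for every source (Arora et al. 2012; Cabreros and Storey 2019; van Waaij 2022). They concern the matrix $FQ$, whose rows cannot be estimated consistently from a fixed number of individuals. The uniqueness conditions of Heinzel (2025) for maximum likelihood are of the same kind.
- Moment methods for topic models assume a Dirichlet distribution of the proportions and a growing number of individuals (Anandkumar et al. 2014; Do et al. 2025).
- Independent component analysis (Comon 1994) applies if the sources have independent allele frequencies, which shared ancestry rules out.
- Methods based on $f$-statistics and trees use second moments together with sampled relatives of the sources (Patterson et al. 2012; Pickrell and Pritchard 2012).

Van Waaij (2022) asked for an identifiable model that does not need anchors.

We give such a model in the setting of random allele frequencies, and it is a standard one. The sources descend from a common population by neutral drift along an unknown tree. The star tree with Balding–Nichols drift is the correlated frequencies model of STRUCTURE (Falush et al. 2003). Drift is skewed by an amount tied to its variance, so a source and a mixture of sources differ in their third moments. We prove that this difference determines $Q$, with no exceptional trees or branch lengths. We know of no earlier such result, even for the star tree with unknown ancestral frequencies.

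The next section gives the model and the theorems. The Results section works through two examples, and a discussion follows. All proofs are in the appendices.

## Materials and methods

### Notation

We identify the sources with the standard basis of $V=\mathbb R^k$. Let $e(a)$ be the sum of the coordinates of $a\in V$, and let $H=\ker e$. We write $e^2(a,b)=e(a)e(b)$, define $e^3$ similarly, and for a symmetric bilinear form $A$ put
$$(Ae)(a,b,c)=A(a,b)e(c)+A(a,c)e(b)+A(b,c)e(a).$$
A statement such as $A(U,W)=0$ means that $A$ vanishes on $U\times W$.

### The admixture model with drift

There are $n$ individuals and $m$ independent, identically distributed SNPs. At one SNP, the source frequencies form a random row vector $F\in[0,1]^k$. Given $F$, the genotypes are independent with
$$G_i\sim\operatorname{binomial}(2,Fq_i),\qquad i=1,\dots,n.$$
The probability vectors $q_i$ are the columns of a fixed matrix $Q$, always assumed to have rank $k\ge2$.

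We call $Q$ *$r$-redundant* if it keeps rank $k$ after any $r$ columns are deleted. This holds for $n=k+r$ individuals in general position, however admixed they are.

In a *tree model*, the sources are the leaves of a rooted tree in which every internal vertex has at least two children. The frequency $p_\rho$ at the root $\rho$ has an arbitrary distribution $\nu$. Frequencies evolve as a Markov process down the tree, independently along different edges. For an edge from $u$ to $v$,
$$
\begin{aligned}
\mathbb E[p_v\mid p_u]&=p_u,\\
\mathbb E[p_v(1-p_v)\mid p_u]&=x_v\,p_u(1-p_u),\\
\mathbb E[p_v(1-p_v)(1-2p_v)\mid p_u]&=y_v\,p_u(1-p_u)(1-2p_u),
\end{aligned}
$$
where
$$0<x_v<1,\qquad x_v^3\le y_v\le \frac{x_v^2}{2-x_v}.\tag{1}$$
The two extremes in (1) are the usual models, and $1-x_v$ is the $F_{ST}$ of the edge.

- Wright–Fisher (WF) diffusion has $y_v=x_v^3$, whatever the population size history (Kimura 1955).
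- Balding–Nichols (BN) drift has $y_v=x_v^2/(2-x_v)$. Here $p_v$ is beta distributed given $p_u$ (Balding and Nichols 1995).

Put
$$X_v=\mathbb E[p_v(1-p_v)],\qquad Y_v=\mathbb E[p_v(1-p_v)(1-2p_v)],\qquad R_v=Y_v/X_v.$$
Our only condition on $\nu$, which we include in the definition of a tree model, is
$$Y_\rho\ne0.$$
It fails for symmetric $\nu$, but is restored by polarising the alleles. Draw one allele from the root population, and count the allele that was not drawn. Then $Y_\rho$ becomes $\mathbb E[p_\rho(1-p_\rho)(1-2p_\rho)^2]$, which is positive unless $\nu$ is concentrated on $\{0,\frac12,1\}$. An allele from an outgroup serves the same purpose.

A *cherry* is a vertex with exactly two children, both leaves. Its *edges* are the two edges to these leaves.

### The moments

Let $B$ and $C$ be the symmetric bilinear and trilinear forms on $V$ such that, whenever $e(a)=1$,
$$B(a,a)=\mathbb E[Fa(1-Fa)],\qquad C(a,a,a)=\mathbb E[Fa(1-Fa)(1-2Fa)].$$
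Given $F$, the variables $G_i/2$ and $G_i(G_i-1)/2$ have means $Fq_i$ and $(Fq_i)^2$. Hence the numbers
$$B(q_i,q_j)\quad(i\le j),\qquad C(q_i,q_j,q_l)\quad(i\le j\le l,\ \text{not all equal})$$
are expectations of polynomials of degree at most three in the genotypes. We collect these numbers in a vector $S$.

**Theorem 1.** *Consider two tree models with the same vector $S$, and suppose $Q$ is $1$-redundant in one of them. Suppose that the edges of all cherries are WF in both models, or BN in both models. Then the models have the same $k$ and, after relabelling the sources, the same tree, the same $Q$ and the same $X_\rho,Y_\rho,x_v,y_v$.*

*Without the assumption on cherries, the following still agree: $k$, the tree, the row of $Q$ of each source outside a cherry, and the sum of the two rows of each cherry.*

Third moments are needed, even if unadmixed individuals happen to be present.

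**Theorem 2.** *Consider a tree model with all edges WF, or all edges BN, in which $\nu$ is not a point mass. There is a continuum of such models, on the same tree and with different $Q$, in which the genotypes have the same first and second moments.*

Thus the large-$m$ limits of the genotype covariance matrix, the heterozygosities and the $f$-statistics cannot determine $Q$.

### Recovery of the sources

For real numbers $X$ and $R$, define
$$A_X=Xe^2-B,\qquad T_{X,R}=C+R\,(A_Xe)-XR\,e^3.\tag{2}$$
We say that $(X,R)$ *splits* $V$ if $A_X$ is positive definite and $V=U\oplus W$, with $U$ and $W$ nonzero, such that
$$A_X(U,W)=0,\qquad T_{X,R}(U,W,V)=0.$$
This notion does not refer to the unknown basis of sources. Let $V_v$ be the span of the sources that descend from $v$. Exchanging the two alleles changes the sign of $C$, so we may assume $R_\rho>0$.

**Theorem 3.** *Consider a tree model with $R_\rho>0$.*

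*(a) The point $(X_\rho,R_\rho)$ splits $V$. The splittings at this point are exactly those obtained by dividing the spaces $V_v$, for $v$ a child of $\rho$, into two groups.*

*(b) If $(X',R')\ne(X_\rho,R_\rho)$ splits $V$ and $R'\ge R_\rho$, then $k=2$ and*
$$2R'(X'-X_\rho)<X'(R'-R_\rho).$$

So for $k\ge3$ the root is the splitting point with the largest $R$. Part (b) is the main step of the paper. Part (a) then follows by the argument of Harrison (1975) for the uniqueness of direct sum decompositions of cubic forms. Together they give the following procedure.

**Algorithm 1** (recovery from $S$).

1. Let $k$ be the rank of the matrix $(B(q_i,q_j))$. Use $k$ individuals as a basis, and extend $B$ and $C$ to $V$.
2. If the dimension is at least three, find the splitting point with the largest $R$ and its finest splitting. Repeat within each summand.
3. In a summand of dimension two, find the sources by Lemma 9. In a summand of dimension one, the source is the point with $e=1$.
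4. Express the individuals in the basis of sources.

Step 2 is a search over two real numbers. At a point where $A_X$ is positive definite, a splitting exists if and only if the linear equations $T_{X,R}(Ea,b,c)=T_{X,R}(a,Eb,c)$ have a non-scalar solution $E$ that is self-adjoint for $A_X$.

### Estimation and model fit

Suppose that all edges are WF, or that all are BN. The parameter $\vartheta$ consists of the tree, a $1$-redundant $Q$, the $x_v$, and $X_\rho,Y_\rho$. Let $\widehat S$ be the average over SNPs of the polynomials with expectation $S(\vartheta)$, and let $\widehat\Omega$ be their sample covariance matrix.

Let $\Theta_j$ be the compact set of parameters, over all $k$ and all trees, such that

- $1/j\le x_v\le1-1/j$ for all $v$;
- $X_\rho$ and $|Y_\rho|$ lie in $[1/j,1]$;
- $Q$ has $k$-th singular value at least $1/j$ after any one column is deleted.

Let $\hat\jmath$ be the least $j\le m$ with $\min_{\Theta_j}\|\widehat S-S(\vartheta)\|\le m^{-1/3}$, or $m$ if there is none. Let $\widehat\vartheta$ minimise $\|\widehat S-S(\vartheta)\|$ over $\Theta_{2\hat\jmath}$.

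**Theorem 4.** *Fix $n$ and any true parameter $\vartheta$, and let $m\to\infty$. Almost surely, $\widehat\vartheta$ has the correct $k$ and tree for all large $m$. After relabelling, $\widehat\vartheta-\vartheta=O_P(m^{-1/2})$.*

*If all entries of $Q$ are positive, then $\sqrt m(\widehat\vartheta-\vartheta)$ is asymptotically normal, and*
$$m\min_{\vartheta'\in\Theta_{2\hat\jmath}}(\widehat S-S(\vartheta'))^T\,\widehat\Omega^{-1}(\widehat S-S(\vartheta'))$$
*converges in distribution to a chi-square variable. Its number of degrees of freedom is $\binom{n+1}2+\binom{n+2}3-nk-\ell-2$, where $\ell$ is the number of edges.*

### Sources that are not related by a tree

A *graph model* has a directed acyclic graph with a single root. Each other vertex is obtained either by WF or BN drift from one parent, or as a fixed proper mixture of two parents. The sources are the leaves, and each is obtained by drift. The model has *size at most $D$* if it has at most $D$ vertices and $\nu$ is a mixture of at most $D$ beta distributions. No skewness is required.

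**Theorem 5.** *For every $D$ there is an $r=r(D)$ with the following property. If two graph models of size at most $D$ give the same genotype distribution, and $Q$ is $r$-redundant in one of them, then they have the same $k$ and the same $Q$ up to relabelling.*

The proof uses Hilbert's basis theorem, as in Belkin and Sinha (2010), and gives no value for $r(D)$. The next bound is explicit and needs no demographic model, but it uses SNPs that are fixed in all sources.

**Theorem 6.** *Suppose $(F,Q)$ and $(F',Q')$ give the same genotype distribution. Suppose that $F$ and $F'$ take each value in $\{0,1\}^k$ with probability at least $\alpha>0$, and that $Q$ is $r$-redundant. If*
$$\varepsilon=\sinh^2\!\Big(\frac{\log(4/\alpha)}{4r+4}\Big)\le\frac1{10},$$
*then, after relabelling, $\|q_i-q_i'\|_1\le6\varepsilon$ for all $i$.*

Such an $\alpha$ exists for any admixture graph with WF drift and any $\nu$ not concentrated on $\{0,1\}$. The ambiguity in $Q$ is then of order $r^{-2}$.

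## Results

The examples use exact moments.

### Scenario 1

Two sources have drifted from the root under the BN model, each with $F_{ST}=0.1$. Three individuals have proportions $0.3$, $0.5$ and $0.7$ from the first source.

A competing model gives them proportions $0$, $0.5$ and $1$, with $F_{ST}=0.32/19.16\approx0.017$. If the two root distributions have the same mean, and values of $X_\rho$ in the ratio $20:19.16$, then all first and second moments agree. The residual correlations show a perfect fit for both models.

Let $w=q_3-q_1$. By Lemma 9, the observable ratio
$$\frac{C(q_2,q_2,q_2)/B(q_2,q_2)}{C(q_2,w,w)/B(w,w)}$$
is $1.105$ in the first model and $1.017$ in the second.

### Scenario 2

Van Waaij et al. (2023) consider BN drift on the tree (((pop1, ghost), pop2), pop3). They sample pop1, pop2, pop3 and a group with 30% ancestry from the ghost and 70% from pop2. Their method finds $k=4$, but does not say that the last group is admixed.

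With polarised alleles and no frequency filter, Theorem 1 shows that two individuals from each group determine the tree, the position of the ghost and the proportion $0.3$. One need not know which groups are unadmixed. The proportions remain identifiable if all four groups are replaced by linearly independent mixtures.

## Discussion

The ambiguity in $Q$ arises when allele frequencies are unrestricted, or when only two moments are used. It disappears when the frequencies arise by drift on a tree and third moments are included. For two sources, and within cherries, the answer depends on the assumed law of drift. The rest of the tree and the remaining proportions are determined throughout the class (1).

The identification results concern one SNP at a time, so linkage disequilibrium does not affect them. It does affect the variance in Theorem 4.

There are limitations. The tree model excludes selection, mutations that arise below the root, and ascertainment of SNPs by their frequency in the sample. Theorem 4 is asymptotic, and we have not studied its constants, which should deteriorate for short branches. We also leave open an explicit value of $r(D)$ in Theorem 5.

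## Appendix A

The proofs of Theorems 1 and 3 use only formula (3) below, with $X_\rho>0$ and $Y_\rho\ne0$. They therefore apply to all parameters in the sets $\Theta_j$. They also apply to the subtree below any internal vertex $v$, with the forms restricted to $V_v$.

We assume $R_\rho>0$. Then $X_v$ and $R_v$ are positive and strictly decreasing down the tree. Write $z\wedge z'$ for the most recent common ancestor of two sources, with $z\wedge z=z$.

**Lemma 7.** *Let $z_1,z_2,z_3$ be sources, not necessarily distinct. Let $v$ be their most recent common ancestor, and $u$ the most recent of the three vertices $z_i\wedge z_j$, $i<j$. Then*
$$B(z_1,z_2)=X_{z_1\wedge z_2},\qquad C(z_1,z_2,z_3)=X_uR_v.\tag{3}$$
*Consequently, $A_{X_\rho}(a,b)=0$ and $T_{X_\rho,R_\rho}(a,b,V)=0$ whenever $a$ and $b$ lie in the spaces of different children of $\rho$.*

*Proof.* Write $F_i=Fz_i$. By polarisation,
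$$B(z_1,z_2)=\mathbb E\big[\tfrac12(F_1+F_2)-F_1F_2\big],$$
$$C(z_1,z_2,z_3)=\mathbb E\big[\tfrac13(F_1+F_2+F_3)-F_1F_2-F_1F_3-F_2F_3+2F_1F_2F_3\big].$$
Conditioning on the frequency of the common ancestor gives the formula for $B$, and the formula for $C$ when $u=v$.

Otherwise, say $u=z_1\wedge z_2$. Conditioning on $p_u$ and $F_3$ gives
$$C(z_1,z_2,z_3)=\mathbb E\big[\tfrac13(F_3-p_u)+p_u(1-p_u)(1-2F_3)\big].$$
Given $p_v$, the variables $p_u$ and $F_3$ are independent, so this equals $(X_u/X_v)Y_v$. The last claim follows by inserting (3) into (2). ∎

We record how (2) changes with the point. For $(X',R')=(X+\xi,R+\delta)$,
$$A_{X'}=A_X+\xi e^2,\qquad T_{X',R'}=T_{X,R}+\delta\,(A_Xe)+(2R'\xi-X\delta)\,e^3.\tag{4}$$

Dividing $B$ by $X_\rho$ and $C$ by $Y_\rho$, we may *normalise* so that $X_\rho=R_\rho=1$. We then write $A$ and $T$ for the forms (2) at $(1,1)$.

Let $v$ be a child of $\rho$ with edge parameters $x,y$, and let $A_v,T_v$ be the forms at $(X_v,R_v)=(x,y/x)$. By (4), on $V_v$,
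$$A=A_v+f_0e^2,\qquad T=T_v+\delta_0(A_ve)+g_0e^3,\tag{5}$$
where $f_0=1-x$, $\delta_0=1-y/x$ and $g_0=2f_0-x\delta_0$. Condition (1) gives
$$\frac{2f_0}{2-x}\le\delta_0<2f_0,\qquad 2f_0^2<g_0<4f_0^2,\qquad \frac y{x^2}\le\frac1{2-x}<1.\tag{6}$$

A *block* is the sum of the spaces $V_v$ over a nonempty set of children of $\rho$.

**Lemma 8.** *Normalise, let $V_1$ be a block, and let $H_1=V_1\cap H$. Then $A$ is positive definite on $V_1$. The unique $\mu\in V_1$ with $e(\mu)=1$ and $A(\mu,H_1)=0$, called the centre, has positive coordinates on the sources in $V_1$. With $f=A(\mu,\mu)$ and $g=T(\mu,\mu,\mu)$:*

*(a) $0<T(\mu,a,a)<4fA(a,a)$ for all nonzero $a\in V_1$;*

*(b) if $T(\mu,\mu,H_1)=0$, then $T(\mu,a,a)\le(g/f)A(a,a)$ for all $a\in V_1$;*

*(c) $f<1$, $f^2/g>\frac14$ and $f/g\ge\frac12$.*

*Proof.* We prove all but (c) by induction on the number of edges in the block. Note that $A(\mu,\cdot)=fe$ on $V_1$.

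*Several children.* Let their centres and constants be $\mu_j,f_j,g_j$. The forms are direct sums by Lemma 7. Hence $1/f=\sum_j1/f_j$, $\mu=\sum_j(f/f_j)\mu_j$, and
$$T(\mu,a,a)=\sum_j\frac f{f_j}\,T(\mu_j,a^{(j)},a^{(j)}),$$
where $a^{(j)}$ are the components of $a$. This gives (a).

The hypothesis of (b) says that $T(\mu,\mu,\cdot)=ge$ on $V_1$. It therefore holds for each child, with $g_j=gf_j^2/f^2$. The same display gives (b).

*One child $v$.* If $v$ is a leaf, then $f=f_0$ and $g=g_0$, and (6) suffices. Otherwise, apply the induction hypothesis to the subtree at $v$. By (5), $A$ is positive definite and has the same centre $\mu$ as $A_v$. With $t=A_v(\mu,\mu)$ we have $f=t+f_0$.

Undoing the normalisation of the subtree gives
$$0\le T_v(\mu,a,a)\le4(y/x^2)\,t\,A_v(a,a).$$
For $a=s\mu+w$ with $w\in H_1$, we have $A_v(a,a)=ts^2+A(w,w)$ and $A(a,a)=fs^2+A(w,w)$. Also
$$T(\mu,a,a)=T_v(\mu,a,a)+\delta_0\big(3ts^2+A(w,w)\big)+g_0s^2.$$
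For $a\ne0$ this is positive. By (6) it is at most
$$(4t^2+6f_0t+g_0)s^2+(4t+2f_0)A(w,w)<4fA(a,a),$$
which proves (a).

The hypothesis of (b) is the same for $T$ and $T_v$. Put $\lambda=T_v(\mu,\mu,\mu)/t$. By induction, $T(\mu,w,w)\le(\lambda+\delta_0)A(w,w)$ on $H_1$. Since $g=\lambda t+3\delta_0t+g_0$,
$$g-(\lambda+\delta_0)f=(2\delta_0t-\lambda f_0)+(g_0-\delta_0f_0).$$
Both terms are nonnegative, by (6) and $\lambda\le4t/(2-x)$. So (b) holds on $H_1$, and hence on $V_1$, because $\mu$ is orthogonal to $H_1$ in both $A$ and $T(\mu,\cdot,\cdot)$.

*Part (c).* The centre minimises $A(a,a)$ subject to $e(a)=1$, so $f\le A(z,z)<1$ for a source $z\in V_1$. Part (a) gives $g<4f^2$. By (3), $C(z_1,z_2,z_3)\le B(z_1,z_2)$ for all sources. As $\mu$ is a probability vector,
$$g=C(\mu,\mu,\mu)+3f-1\le B(\mu,\mu)+3f-1=2f.\qquad∎$$

Take $V_1=V$. Then $B=e^2-A$ is negative definite on $H$, while $B(\mu,H)=0$ and $B(\mu,\mu)>0$. Hence $B$ is nonsingular.

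**Proof of Theorem 3(b).** Normalise, and write $(X',R')=(1+\xi,1+\delta)$. Thus $\delta\ge0$ and $(\xi,\delta)\ne(0,0)$. Put
$$\eta=\xi(2+\delta)-\delta.$$
We must show that $\eta<0$ and $k=2$.

Let $A',T'$ be the forms at $(X',R')$, let $V=U\oplus W$ be the splitting, and let $E$ be the projection onto $U$ along $W$. Then
$$A'(Ea,b)=A'(a,Eb),\qquad T'(Ea,b,c)=T'(a,Eb,c).$$
Call a subspace *invariant* if $E$ maps it into itself. Such a subspace is the sum of its intersections with $U$ and $W$. Intersections and $A'$-orthogonal complements of invariant subspaces are invariant.

The functional $e$ vanishes on neither $U$ nor $W$. Indeed, if $U\subset H$, then the centre $\mu$ of $V$ is $A'$-orthogonal to $U$ and so lies in $W$. For nonzero $w\in U$, this contradicts $T'(\mu,w,w)=T(\mu,w,w)+\delta A(w,w)>0$.

By (4), any $a\in U$ and $b\in W$ with $e(a)=e(b)=1$ satisfy
$$A(a,b)=-\xi,\qquad T(a,b,c)+\delta A(a+b,c)+\eta e(c)=0\quad\text{for all }c\in V.\tag{7}$$

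Write $V$ as the direct sum of two blocks $V_1$ and $V_2$. Let $H_j,\mu_j,f_j,g_j$ be as in Lemma 8, and put $\theta_j=f_j^2/g_j>\frac14$. With $P=\operatorname{span}(\mu_1,\mu_2)$, the decomposition $V=H_1\oplus H_2\oplus P$ is orthogonal for both $A$ and $A'$. For $a\in P$ we write $a=a_1\mu_1+a_2\mu_2$.

*Step 1: an invariant subspace containing $H_1$.* Define
$$J_1=\{y\in V:\ T'(y,c,d)=\delta e(c)A'(y,d)\ \text{ for all }c\in V_2,\ d\in V\},$$
and define $J_2$ symmetrically. The two identities for $E$ show that $J_1$ is invariant. By (4), its defining condition is
$$T(y,c,d)+\delta e(y)A(c,d)+\big[\delta A(y,c)+\eta e(y)e(c)\big]e(d)=0.$$
Taking $d=\mu_1$ shows that the bracket vanishes. So $y\in J_1$ if and only if, for all $c\in V_2$ and $d\in V$,
$$\delta A(y,c)+\eta e(y)e(c)=0,\qquad T(y,c,d)+\delta e(y)A(c,d)=0.\tag{8}$$
Clearly $H_1\subset J_1$. If $y\in J_1$ and $e(y)=0$, then the second equation with $c=\mu_2$, together with Lemma 8(a), shows that $y$ has no component in $V_2$. Thus $J_1\cap H=H_1$.

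Suppose $J_1\ne H_1$, and take $y\in J_1$ with $e(y)=1$. If $\delta=0$, then (8) gives $\eta=0$ and so $\xi=0$, which is excluded. Hence $\delta>0$, and the component of $y$ in $V_2$ is $-\eta\mu_2/(\delta f_2)$. Subtracting an element of $H_1$, we may take $y\in P$. The second equation in (8), with $c=d=\mu_2$, now gives
$$J_1=H_1\oplus\mathbb Ry,\qquad \eta=\delta^2\theta_2,\qquad y_2=-\delta\theta_2/f_2,\qquad y_1=1-y_2>1.\tag{9}$$

*Step 2: $H_1$ and $H_2$ are invariant.* Suppose that $H_1$ is not. Then $J_1\ne H_1$, so (9) holds. Let $b\in P$ be nonzero and $A'$-orthogonal to $y$, that is,
$$f_1y_1b_1+f_2y_2b_2+\xi e(b)=0.$$
As $y_1>0>y_2$, we have $e(b)\ne0$, and we take $e(b)=1$. The subspace $J_1^\perp=H_2\oplus\mathbb Rb$ is invariant. We claim that
$$-f_1b_1\ge\delta/4.\tag{10}$$

Suppose first that $H_2$ is not invariant. By the symmetric form of (9), $J_2=H_2\oplus\mathbb Ry'$, where $y'\in P$, $e(y')=1$ and $y_1'=-\delta\theta_1/f_1$. The subspace $J_2\cap J_1^\perp$ is invariant and contains $H_2$, so it is larger than $H_2$. Hence $b=y'$, and (10) follows.

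Suppose next that $H_2$ is invariant. Then so is $\mathbb Rb$, say $b\in W$. The functional $e$ does not vanish on $J_1\cap U$, since otherwise $H_1=(J_1\cap U)\oplus(J_1\cap W\cap H)$ would be invariant. Choose $a\in J_1\cap U$ with $e(a)=1$, and let $c$ be its component in $V_1$. Then $e(c)=y_1$, and (7) gives
$$-b_1=\frac{\delta A(c,c)+\delta^2\theta_2y_1}{T(\mu_1,c,c)+\delta f_1y_1}\ \ge\ \frac{\delta A(c,c)+\delta^2y_1/4}{4f_1A(c,c)+\delta f_1y_1}=\frac\delta{4f_1},$$
by Lemma 8(a). This proves (10).

By (10), $b_2>1$, and so
$$\xi=-f_1y_1b_1+\delta\theta_2b_2>\delta\big(\tfrac14+\theta_2\big).$$
It follows that $\eta>\delta(2\theta_2-\frac12)+\delta^2\theta_2>\delta^2\theta_2$, contradicting (9). So $H_1$ is invariant, and by symmetry so is $H_2$.

*Step 3: $\eta<0$.* Now $P$ is invariant too. Since $e$ vanishes on $H_1\oplus H_2$ but not on $U$ or $W$, there are $a\in P\cap U$ and $b\in P\cap W$ with $e(a)=e(b)=1$. By (7),
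$$\xi=-\sum_{j=1}^2f_ja_jb_j,\qquad g_ja_jb_j+\delta f_j(a_j+b_j)+\eta=0\quad(j=1,2).\tag{11}$$
If $\delta=0$, then $\eta=2\xi$, and (11) gives $\xi=2\xi\sum_jf_j/g_j$. By Lemma 8(c), this forces $\xi=0$. Hence $\delta>0$.

The centre $\mu$ of $V$ is a positive combination of $\mu_1$ and $\mu_2$. It is also a positive combination of $a$ and $b$, because these are $A'$-orthogonal and $A'(\mu,a)=A'(\mu,b)=A'(\mu,\mu)>0$. So for each $j$, at least one of $a_j,b_j$ is positive.

Suppose $\eta\ge0$. Then (11) forces $a_jb_j<0$ for both $j$. Thus $\xi$ is the sum of the two positive terms
$$-f_ja_jb_j=\delta\theta_j(a_j+b_j)+\eta f_j/g_j.$$
Keep only the terms with $a_j+b_j\ge0$. As $\sum_j(a_j+b_j)=2$, Lemma 8(c) gives $\xi>\delta/2+\eta/2$. But then $\eta=2\xi-\delta+\xi\delta>\eta$. Hence $\eta<0$.

*Step 4: $k=2$.* Otherwise one of $H_1,H_2$ is nonzero, say $H_1$. It is invariant, so after exchanging $U$ and $W$ if necessary, there is a nonzero $w\in H_1\cap U$. Then
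$$0=T'(b,w,w)=b_1T(\mu_1,w,w)+\delta A(w,w).$$
Hence $b_1<0$, and so $a_1>0$.

For $c\in H_1$, equation (7) reads $a_1b_1T(\mu_1,\mu_1,c)=0$. So Lemma 8(b) applies, and the last display gives $-b_1\ge\delta f_1/g_1$. By (11),
$$\eta=-a_1(g_1b_1+\delta f_1)-\delta f_1b_1>0,$$
contradicting Step 3. ∎

**Proof of Theorem 3(a).** Normalise. By Lemmas 7 and 8, each division of the children gives a splitting.

Conversely, let $V=U\oplus W$ be a splitting at $(1,1)$, with projection $E$. Let $E_v$ be the projection onto $V_v$ along the other children. Either projection can be moved from one argument of $T$ to another, so
$$T(EE_va,b,c)=T(E_va,Eb,c)=T(a,Eb,E_vc)=T(Ea,b,E_vc)=T(E_vEa,b,c).$$
By Lemma 8(a), $EE_v=E_vE$. Thus $V_v=(V_v\cap U)\oplus(V_v\cap W)$.

If both summands were nonzero, $(1,1)$ would split the subtree at $v$, whose root has $R_v<1$. Part (b) would then give $2f_0<\delta_0$, contradicting (6). So each $V_v$ lies in $U$ or in $W$. ∎

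**Lemma 9.** *Let $k=2$, and suppose both edges are known to be WF, or both to be BN. Then $B$ and $C$ determine the two sources, as points of $V$, and $X_\rho,R_\rho$. Moreover, any first-order change of these quantities that leaves $B$ and $C$ unchanged is zero.*

*Proof.* The centre $\mu$ maximises $B(a,a)$ on the line $e=1$, so it depends only on $B$. Divide $B$ and $C$ by $B(\mu,\mu)$, and take $w\in H$ with $B(w,w)=-1$. The sources are $\mu+\alpha w$ and $\mu-\beta w$, with $0<\alpha,\beta<1$.

Put $t=\alpha\beta$, $d=\alpha-\beta$ and $L=\alpha+\beta$, so that $|d|<1-t$. Write $X=X_\rho$ and $R=R_\rho$. By (3),
$$X=1+t,\qquad 1-x_1=\alpha L/X,\qquad 1-x_2=\beta L/X.$$
By Lemma 7 and (5), in the basis of sources,
$$T_{X,R}(a,a,a)=XR\sum_{i=1}^2\kappa_i(1-x_i)^2a_i^3,$$
where $\kappa_i=2+x_i$ for WF and $\kappa_i=4/(2-x_i)$ for BN. In that basis, $\mu=(\beta,\alpha)/L$ and $w=(1,-1)/L$.

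Let $c_j$ be the value of $C$ at $j$ copies of $w$ and $3-j$ copies of $\mu$. By (2),
$$(c_0,c_1,c_2,c_3)=\big(T_0+R(1-2t),\ T_1,\ T_2-R,\ T_3\big),$$
where
$$T_j=\frac R{XL}\big[\kappa_1\alpha^2\beta^{3-j}+(-1)^j\kappa_2\beta^2\alpha^{3-j}\big].$$

*WF drift.* Here $\kappa_1=3-\alpha L/X$ and $\kappa_2=3-\beta L/X$, which gives
$$(c_0,c_1,c_2,c_3)=\frac R{X^2}\big(1-t^3,\ -t^2d,\ -(1-t+td^2),\ d(3-d^2)\big).$$
Choose the sign of $w$ so that $c_3\ge0$. Then $d\ge0$. Put
$$\phi=\frac{c_3}{c_0}=\frac{d(3-d^2)}{1-t^3},\qquad \psi=-\frac{c_2}{c_0}=\frac{1-t+td^2}{1-t^3}.$$
On $0\le d<1-t$ we have $\partial_d\phi>0$, $\partial_t\phi\ge0$ and $\partial_d\psi\ge0$. Also
$$\partial_t\psi=-\frac{1+2t}{(1+t+t^2)^2}+\frac{d^2(1+2t^3)}{(1-t^3)^2}<0.$$
Suppose $(t,d)$ and $(t',d')$ give the same $(\phi,\psi)$, with $t<t'$. Equality of $\phi$ gives $d'\le d$. Then $\psi(t',d')<\psi(t,d')\le\psi(t,d)$, a contradiction. So $t$ is determined, then $d$, then $R$. The same signs show that the Jacobian of $(\phi,\psi)$ is nonsingular.

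*BN drift.* Here $\kappa_1=4X/(1+2t+\alpha^2)$ and $\kappa_2=4X/(1+2t+\beta^2)$. With $\Delta=(1+3t)^2+(1+2t)d^2$ and $N=(1-t)(1+3t)$,
$$(c_0,c_1,c_2,c_3)=\frac R\Delta\big((1+2t)N+d^2,\ -4t^2d,\ -N-(1+2t)d^2,\ 4(1+2t)d\big).$$
If $c_3\ne0$, then $-c_1/c_3=t^2/(1+2t)$ determines $t$. If $c_3=0$, then $d=0$ and $-c_0/c_2=1+2t$; this identity also holds to first order at $d=0$. Next,
$$(1+2t)c_0+c_2=4t(1+t)N\,R/\Delta$$
determines $R/\Delta$, and $c_3$ determines $d$. Each step also determines first-order changes.

In both cases, $(\alpha,\beta)$ is a smooth function of $(t,d)$. ∎

**Proof of Theorem 1.** Mark the second model by primes. As $B$ is nonsingular, the matrix $(B(q_i,q_j))$ has kernel $\ker Q$. The same holds for $Q'$. Hence $k=k'$ and $Q'=MQ$ for an invertible $M$, which preserves $e$ because the columns of $Q$ and $Q'$ sum to one.

Identify the two spaces by $M$. Then $B=B'$, and $C=C'$ by Lemma 10 in Appendix B. By (3), $Y_\rho$ and $Y'_\rho$ have the sign of $C(q_1,q_1,q_2)$, which we may take to be positive.

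Suppose $k\ge3$, and order the models so that $R'_\rho\ge R_\rho$. The point $(X'_\rho,R'_\rho)$ splits $V$, so it equals $(X_\rho,R_\rho)$ by Theorem 3(b). By Theorem 3(a), the spaces of the children of the root are the minimal summands of splittings at this point. They therefore agree in the two models. Repeat the argument within each such space of dimension at least three.

It follows that the trees agree, and that so do the spaces $V_v$ of all cherries and of all sources outside cherries. A source is the only point of its line with $e=1$. The total ancestry of individual $i$ from the sources below $v$ is the value of $e$ at the component of $q_i$ in $V_v$. This proves the second part of the theorem.

Under the assumption on cherries, Lemma 9 identifies the remaining sources, so $M$ is a permutation matrix. All $X_v$ and $Y_v$ then agree by (3). Finally, $x_v$ and $y_v$ are the ratios of these to their values at the parent of $v$. ∎

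**Proof of Theorem 2.** Choose a vertex $u$ whose children $z_1,\dots,z_d$ are all leaves. Let $\mu=\sum_j\pi_jz_j$ be the centre of $V_u$, and let $h=B(\mu,\mu)$. For small $\varepsilon>0$, replace $z_j$ by $z_j'=z_j+\varepsilon(z_j-\mu)$.

The values of $B$ between these and the other sources do not change, and
$$B(z_i',z_j')=h+(1+\varepsilon)^2\big(B(z_i,z_j)-h\big).$$
So $B$ has the form (3) in the new basis, with slightly changed values of $X_u$ and $X_{z_j}$. These are realised by changing the drift on the adjacent edges. If $u=\rho$, the slightly larger $X_\rho$ is realised by contracting $\nu$ towards its mean, and $Y_\rho$ stays nonzero.

The new proportions are
$$Q'_{z_ji}=\frac{Q_{z_ji}+\varepsilon\pi_j\sum_lQ_{z_li}}{1+\varepsilon}\ge0,$$
with the other rows unchanged. As $Q$ has rank $k$, different small $\varepsilon$ give matrices that differ by more than a relabelling. The first two genotype moments depend only on the mean of $\nu$ and on the numbers $B(q_i,q_j)$, which are unchanged. ∎

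**Proof of Theorem 4.** The summands of $\widehat S$ are bounded. By Hoeffding's inequality and the Borel–Cantelli lemma, $\|\widehat S-S(\vartheta)\|=o(m^{-1/3})$ almost surely.

Let $j_0$ be least with $\vartheta\in\Theta_{j_0}$. By Theorem 1 and compactness, $S(\vartheta)$ has positive distance from $S(\Theta_j)$ for each $j<j_0$. Hence $\hat\jmath=j_0$ eventually.

The set $\Theta_{2j_0}$ is a finite union of compact pieces, one for each tree. On it, $S$ is continuous and injective up to relabelling. So $\widehat\vartheta$ eventually has the correct tree, and converges to $\vartheta$ after relabelling.

By Lemma 11 in Appendix B, the Jacobian $J$ of $S$ at $\vartheta$ has full column rank. Since
$$\|S(\widehat\vartheta)-S(\vartheta)\|\le2\|\widehat S-S(\vartheta)\|=O_P(m^{-1/2}),$$
the rate follows.

If $Q$ is positive, then $\vartheta$ is interior to its piece, and Taylor expansion gives
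$$\sqrt m(\widehat\vartheta-\vartheta)=(J^TJ)^{-1}J^T\sqrt m\,(\widehat S-S(\vartheta))+o_P(1).$$
This is asymptotically normal.

The covariance matrix $\Omega$ of one summand is nonsingular. Indeed, the coordinates of the summand are polynomials of degree at most two in each $G_i$, with distinct leading monomials, and the genotype vector has full support on $\{0,1,2\}^n$.

The same consistency argument and expansion apply to the weighted criterion, as in Hansen (1982). They show that the minimum converges to the squared norm of a standard normal vector projected orthogonally to the range of $\Omega^{-1/2}J$. The vector $S$ has $\binom{n+1}2+\binom{n+2}3-n$ entries, and $J$ has rank $n(k-1)+\ell+2$. ∎

**Proof of Theorem 5.** With positive probability all non-leaf frequencies lie in $(0,1)$. Given such values, the leaves are independent, and each has $0$ and $1$ in its support. So the convex hull of the support of $F$ is $[0,1]^k$.

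In particular, $\mathbb E[F^TF]$ is nonsingular, and the observable matrix $Q^T\mathbb E[F^TF]Q$ has kernel $\ker Q$. Hence $k=k'$ and $Q'=MQ$ with $M$ invertible. By Lemma 10, $F$ and $F'M$ have the same moments up to order $2r+2$.

Along a drift edge, $\mathbb E[p_v^j\mid p_u]$ is a polynomial in $p_u$. Its coefficients are polynomial in $x_v$ for WF drift and rational for BN drift. Beta moments are rational in their parameters. So for a fixed graph, fixed edge types and a fixed number of beta components, every moment of $F$ is a rational function of finitely many parameters, with a denominator that does not vanish.

Fix two such specifications. After clearing denominators, each equality between a moment of $F$ and the corresponding moment of $F'M$ is a polynomial equation in $M$ and the two sets of parameters. By Hilbert's basis theorem, finitely many of these equations imply all of them. There are finitely many specifications of size at most $D$, so one value $r(D)$ serves for all pairs.

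For this $r$, the bounded vectors $F$ and $F'M$ have the same moments of all orders, and hence the same distribution. Thus $M$ maps $[0,1]^k$ onto itself. It permutes the edges of the cube at the origin, so it is a permutation matrix. ∎

**Proof of Theorem 6.** As in the last proof, $Q'=MQ$, and $F$ and $F'M$ have the same moments up to order $2r+2$. The columns of $M$ sum to one.

Let $-\varepsilon_z$ be the sum of the negative entries in column $z$ of $M$. Then $(F'M)_z=-\varepsilon_z$ with probability at least $\alpha$. For the Chebyshev polynomial $\mathcal T$ of degree $r+1$,
$$\alpha\,\mathcal T(1+2\varepsilon_z)^2\le\mathbb E\big[\mathcal T(1-2(F'M)_z)^2\big]=\mathbb E\big[\mathcal T(1-2F_z)^2\big]\le1.$$
Since $\mathcal T(1+2\varepsilon_z)=\cosh\big((2r+2)\operatorname{arsinh}\sqrt{\varepsilon_z}\big)$, we get $\varepsilon_z\le\varepsilon$. The same holds for $M^{-1}$. So all columns of both matrices have $\ell^1$ norm at most $1+2\varepsilon$.

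From $MM^{-1}=I$, each row of $M$ has an entry of modulus at least $1/(1+2\varepsilon)$. This exceeds $\varepsilon$, so the entry is positive. No two such entries share a column, because the positive entries of a column sum to at most $1+\varepsilon$.

These entries therefore define a permutation matrix. Each column of $M$ is within $6\varepsilon$ of the corresponding column of that matrix in $\ell^1$ norm. The claim follows because each $q_i$ is a probability vector. ∎

## Appendix B

**Lemma 10.** *Let $Q$ be $r$-redundant and $N\le2r+2$. Suppose an $N$-linear form on $V$ vanishes at $(q_{i_1},\dots,q_{i_N})$ whenever no index occurs more than twice. Then it is zero.*

*Proof.* Consider a list of fewer than $N$ indices in which none occurs more than twice. At most $r$ of them occur twice. The list may be extended by any other index, and the corresponding columns span $V$. So the arguments can be replaced by arbitrary vectors one at a time, starting from the last. ∎

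**Lemma 11.** *In the setting of Theorem 4, the Jacobian of $S$, for a fixed tree, has full column rank at every parameter.*

*Proof.* Take a direction in which $S$ has derivative zero, and denote derivatives by dots. For $u\in\ker Q$, differentiating the matrix $(B(q_i,q_j))$ and applying it to $u$ gives $B(q_i,\dot Qu)=0$ for all $i$. Hence $\dot Qu=0$. So $\dot Q=-KQ$ for a matrix $K$ with $e\circ K=0$.

By Lemma 10, the fixed forms $B$ and $C$ then satisfy (3) up to $O(\varepsilon^2)$, with sources $z+\varepsilon Kz$ and parameters $X_v+\varepsilon\dot X_v$ and $R_v+\varepsilon\dot R_v$. We show by induction on $k$ that $K$ and all these derivatives vanish. For $k=2$ this follows from Lemma 9.

Let $k\ge3$ and normalise. Put $\xi=\dot X_\rho$, $\delta=\dot R_\rho$ and $\gamma=2\xi-\delta$. Take two complementary blocks, with the notation of the proof of Theorem 3(b). Differentiate the identities of Lemma 7, using (4). For $a\in V_1$, $b\in V_2$ and $c\in V$, this gives
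$$A(Ka,b)+A(a,Kb)+\xi e(a)e(b)=0,\tag{12}$$
$$T(Ka,b,c)+T(a,Kb,c)+\delta(Ae)(a,b,c)+\gamma e(a)e(b)e(c)=0.$$
For $c\in V_1$, the second equation reads
$$T(a,Kb,c)=-e(b)\big[\delta A(a,c)+\gamma e(a)e(c)\big].\tag{13}$$
By Lemma 8(a), the component of $Kb$ in $V_1$ is therefore $e(b)w_1$, for a fixed $w_1\in V_1$. Likewise, the component of $Ka$ in $V_2$ is $e(a)w_2$.

Equation (12) with $a\in H_1$ gives $A(H_1,w_1)=0$. So $w_1=\lambda_1\mu_1$, and likewise $w_2=\lambda_2\mu_2$. Evaluating at the centres gives
$$\xi=-f_1\lambda_1-f_2\lambda_2,\qquad g_j\lambda_j+\delta f_j+\gamma=0\quad(j=1,2).$$
Eliminating $\xi$ and the $\lambda_j$, we obtain
$$\gamma\Big(1-\frac{2f_1}{g_1}-\frac{2f_2}{g_2}\Big)=\delta\,(2\theta_1+2\theta_2-1).$$
By Lemma 8(c), the left bracket is negative and the right bracket is positive.

Suppose $\delta\ne0$. Reversing the direction if necessary, we have $\delta>0$ and $\gamma<0$. One of $H_1,H_2$ is nonzero, say $H_1$. By (13), every $w\in H_1$ satisfies
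$$\lambda_1T(\mu_1,w,w)=-\delta A(w,w),\qquad \lambda_1T(\mu_1,\mu_1,w)=0.$$
So $\lambda_1\ne0$, and Lemma 8(b) gives $-\lambda_1\ge\delta f_1/g_1$. This means $\gamma\ge0$, a contradiction.

Hence $\delta=\gamma=\xi=\lambda_1=\lambda_2=0$, and $K$ preserves both blocks. As the blocks were arbitrary, $K$ preserves the space of each child of the root. For an internal child, apply the induction hypothesis. For a leaf $z$, the condition $e(Kz)=0$ gives $Kz=0$, and then $\dot X_z=\dot R_z=0$ by (3).

Thus $\dot Q$, $\dot X_\rho$, $\dot Y_\rho$ and all $\dot x_v$ vanish. ∎

## Literature cited

Alexander DH, Novembre J, Lange K. 2009. Fast model-based estimation of ancestry in unrelated individuals. *Genome Res.* 19:1655–1664.

Anandkumar A, Ge R, Hsu D, Kakade SM, Telgarsky M. 2014. Tensor decompositions for learning latent variable models. *J Mach Learn Res.* 15:2773–2832.

Arora S, Ge R, Moitra A. 2012. Learning topic models: going beyond SVD. *Proc. 53rd IEEE FOCS.*

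Balding DJ, Nichols RA. 1995. A method for quantifying differentiation between populations at multi-allelic loci and its implications for investigating identity and paternity. *Genetica* 96:3–12.

Belkin M, Sinha K. 2010. Polynomial learning of distribution families. *Proc. 51st IEEE FOCS.*

Cabreros I, Storey JD. 2019. A likelihood-free estimator of population structure bridging admixture models and principal components analysis. *Genetics* 212:1009–1029.

Chen X, Storey JD. 2015. Consistent estimation of low-dimensional latent structure in high-dimensional data. arXiv:1510.03497.

Comon P. 1994. Independent component analysis, a new concept? *Signal Process.* 36:287–314.

Do D, Chakraborty S, Terhorst J, Nguyen X. 2025. Dirichlet moment tensors and the correspondence between admixture and mixture of product models. arXiv:2509.25441.

Falush D, Stephens M, Pritchard JK. 2003. Inference of population structure using multilocus genotype data: linked loci and correlated allele frequencies. *Genetics* 164:1567–1587.

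Hansen LP. 1982. Large sample properties of generalized method of moments estimators. *Econometrica* 50:1029–1054.

Harrison DK. 1975. A Grothendieck ring of higher degree forms. *J Algebra* 35:123–138.

Heinzel CS. 2025. Consistency and central limit results for the maximum likelihood estimator in the admixture model. arXiv:2507.19564.

Heinzel CS, Baumdicker F, Pfaffelhuber P. 2025. Revealing the range of equally likely estimates in the admixture model. *G3.*

Kimura M. 1955. Solution of a process of random genetic drift with a continuous model. *Proc Natl Acad Sci USA* 41:144–150.

Lawson DJ, van Dorp L, Falush D. 2018. A tutorial on how not to over-interpret STRUCTURE and ADMIXTURE bar plots. *Nat Commun.* 9:3258.

Patterson N, Moorjani P, Luo Y, et al. 2012. Ancient admixture in human history. *Genetics* 192:1065–1093.

Pickrell JK, Pritchard JK. 2012. Inference of population splits and mixtures from genome-wide allele frequency data. *PLoS Genet.* 8:e1002967.

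Pritchard JK, Stephens M, Donnelly P. 2000. Inference of population structure using multilocus genotype data. *Genetics* 155:945–959.

van Waaij J. 2022. Necessary and sufficient conditions for identifiability in the admixture model. arXiv:2202.05540.

van Waaij J, Li S, Garcia-Erill G, Albrechtsen A, Wiuf C. 2023. Evaluation of population structure inferred by principal component analysis or the admixture model. arXiv:2302.04596.
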